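\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GA}{\mathbb{G}_A}
\newcommand{\GB}{\mathbb{G}_B}
\newcommand{\br}[1]{\langle #1\rangle_\Sigma}
\newcommand{\sbr}[1]{\langle #1\rangle_\Sigma^{\mathrm{sh}}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\vtet}{v_{\mathrm{tet}}}

\begin{document}

\title{Sharp Bounds on the Twist Number of Alternating Surface Links from Homological Polynomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove sharp two-sided bounds on the twist number of an arbitrary reduced alternating surface link diagram, using extreme coefficients of Will's homological Kauffman bracket. They correct and strengthen Will's bounds and need no assumption on the size of the twist regions. On the torus we obtain an exact formula. In higher genus, a refinement of the bracket determines the twist number of a knot diagram within a factor of two, and we show that this factor cannot be lowered. As a consequence we obtain volume bounds whose constants do not depend on the genus.
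\end{abstract}

\section{Introduction}

Dasbach and Lin \cite{DL} found that the twist number of an alternating knot can be read from two coefficients of its Jones polynomial. By the estimates of Lackenby, Agol and Thurston \cite{Lac}, those coefficients therefore control hyperbolic volume. Futer, Kalfagianni and Purcell \cite{FKP} later treated adequate links, where the formula becomes a pair of inequalities. For alternating links in a thickened surface, the twist number again controls volume, by work of Howie and Purcell \cite{HP} and Kalfagianni and Purcell \cite{KP}.

To pass from a polynomial to the twist number on a surface $\Sigma$ of genus $g$, Will \cite{Will} introduced a three-variable version $\br{D}$ of Krushkal's homological Kauffman bracket \cite{Kru}. If $D$ is reduced and alternating, then $\br{D}$ divided by its term of highest degree in $A$ has the form
\begin{equation}\label{expansion}
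1+(\alpha'_{(1)}W+\alpha'_{(2)}W^2+\cdots)ZA^{-2}+(\alpha''_{(0)}+\alpha''_{(2)}Z^2)A^{-4}+\cdots.
\end{equation}
Coefficients $\beta'_{(j)}$ and $\beta''_{(j)}$ are defined in the same way at the end of lowest degree. Put $\star=\alpha'_{(1)}+\beta'_{(1)}-\alpha''_{(0)}-\beta''_{(0)}+2$. The main theorem of \cite{Will} asserts that
\begin{equation}\label{will}
\tfrac13 tw(D)+1-g\le\star\le 2\,tw(D)
\end{equation}
whenever each twist region has three or more crossings.

Our aim is to find the optimal form of \eqref{will}. The quantity $\star$ must first be modified, because the lower bound in \eqref{will} fails in every genus $g\ge2$ (Example \ref{counter}). The terms needed to repair it already appear in \eqref{expansion}. Let $\alpha'=\sum_j\alpha'_{(j)}$ and $\alpha''=\alpha''_{(0)}+\alpha''_{(2)}$, define $\beta'$ and $\beta''$ likewise, and set
\[
\Psi=\alpha'_{(1)}+\beta'_{(1)}+\binom{\alpha'}{2}+\binom{\beta'}{2}-\alpha''-\beta''+\chi(\Sigma).
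\]
We write $h(D)$ for the number of \emph{Hopf pairs} of $D$, which are the pairs of crossings that form a Hopf link summand (Definition \ref{classes}). This number is zero for every knot, and for every diagram satisfying the hypothesis of \eqref{will}. In general it cannot be left out (Example \ref{hopf}).

\begin{theorem}\label{main}
Let $D$ be any reduced alternating diagram on a closed, orientable surface $\Sigma$ of genus $g\ge1$. Then
\begin{equation}\label{bounds}
\tfrac12 tw(D)+1\ \le\ \Psi+h(D)\ \le\ tw(D)+6g-5,
\end{equation}
and also $\Psi+h(D)\le 2\,tw(D)-2$. For every $g\ge1$, each inequality in \eqref{bounds} is an equality for diagrams of arbitrarily large twist number having at least three crossings in each twist region.
\end{theorem}

The dependence on $g$ disappears if the bracket also records the genus of the shaded and unshaded parts of each state. The resulting \emph{shaded bracket} $\sbr{D}$ is an invariant that specializes to $\br{D}$ (Definition \ref{brackets}). It has extreme coefficients $\bar\alpha$ and $\bar\beta$ refining $\alpha''_{(0)}$ and $\beta''_{(0)}$, and we put
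\[
\bar\Psi=\alpha'_{(1)}+\beta'_{(1)}-\bar\alpha-\bar\beta+\chi(\Sigma).
\]
Say that two crossings are in the same \emph{twist class} if a separating curve passes through both and otherwise misses $D$. Let $\tau(D)$ be the number of twist classes.

\begin{theorem}\label{exact}
Let $D$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] We have $\tau(D)=\bar\Psi+h(D)$ and $\tau(D)\le tw(D)\le 2\tau(D)-2$.
\item[(b)] If $\Sigma$ is a torus and $D$ is twist-reduced, then
\[
tw(D)=\Psi+h(D)-\binom{\alpha'}{3}-\binom{\beta'}{3}.
\]
If $D$ is also weakly prime, then $h(D)=0$.
\end{enumerate}
\end{theorem}

In higher genus, the whole range allowed by (a) can occur for a single value of the polynomial. No other choice of coefficients can therefore improve the factor of two.

\begin{theorem}\label{optimal}
Let $g\ge2$ and $N\ge2g$. There are reduced alternating diagrams $D_N,\dots,D_{2N-2}$ on the surface of genus $g$ such that $tw(D_T)=T$ and $\Psi=\bar\Psi=N$, and such that all of them have the same shaded bracket, hence the same bracket $\br{\,\cdot\,}$. They are weakly prime and twist-reduced, with at least three crossings in each twist region.
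\end{theorem}

When \eqref{bounds} is inserted into the estimates of \cite{KP}, the genus cancels. Below, $\vtet$ and $\voct$ are the volumes of the regular ideal tetrahedron and octahedron.

\begin{corollary}\label{volume}
Let $L\subset Y=\Sigma\times[-1,1]$ have a reduced alternating diagram $D$ which is weakly generalized alternating and twist-reduced in the sense of \cite{KP}. If $g=1$ and $T=\Psi-\binom{\alpha'}{3}-\binom{\beta'}{3}$, then
\[
\frac{\voct}{2}\,T\le vol(Y\setminus L)<10\,\vtet\,T.
\]
If $g\ge2$, then
\[
\frac{\voct}{2}\,(\Psi+h(D)-1)\le vol(Y\setminus L)<12\,\voct\,(\Psi+h(D)-1).
\]
\end{corollary}

The closest earlier work besides \cite{Will} is that of Champanerkar and Kofman \cite{CK}. They define a homological twist number $\tau_F$, which is a variant of $\tau$, and express it through coefficients of Krushkal's bracket when the state graphs have no intersecting self-edges. For twist-reduced, weakly generalized alternating diagrams with no self-edges at all, they give the bound $\tau_F\le tw\le2\tau_F$ \cite[Proposition 3.3]{CK}. Theorem \ref{exact}(a) removes these hypotheses and has the sharp constant. It also leads to a positive answer, for all knots, to their question of whether $\tau_F$ is an invariant (Remark \ref{question}).

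Bavier and Kalfagianni \cite{BaK} and Bavier \cite{Bav} give exact formulas for the twist number of twist-reduced diagrams. They use the skein bracket, which distinguishes contractible loops from other separating loops. Theorem \ref{optimal} shows that the homological brackets admit no such formula when $g\ge2$. On the torus, self-edges are excluded in \cite{BaK}, and the formula of \cite{Bav} does not hold when self-edges intersect: for the diagram with two crossings and two square faces it returns $0$ rather than $2$. Theorem \ref{exact}(b) covers this case.

We leave one question open. For $g\ge2$, the coefficients in \eqref{expansion} and their counterparts $\beta$ do not determine $\tau-h$ (Example \ref{needshading}). We do not know whether the entire unshaded polynomial $\br{D}$ does.

\subsection{Organization of the paper}
Section \ref{def} introduces twist classes and the shaded bracket. Section \ref{comp} expresses $\star$, $\Psi$ and $\bar\Psi$ in terms of the state graphs. Section \ref{proofs} proves the inequalities of Theorem \ref{main}, together with Theorem \ref{exact} and Corollary \ref{volume}. Section \ref{examples} gives the examples, which establish sharpness and Theorem \ref{optimal}.

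\section{Definitions}\label{def}

The surface $\Sigma$ is closed, connected and orientable, of genus $g\ge1$. Homology has rational coefficients. We will use the fact that the class of a simple closed curve is zero if the curve separates, and is a primitive integral class otherwise.

Let $D$ be a diagram on $\Sigma$ with $c$ crossings. A curve \emph{passes through} a crossing if it runs from one corner of that crossing to the opposite corner. As in \cite{Will}, $D$ is \emph{reduced} if its faces are disks and no separating simple closed curve passes through one crossing while otherwise missing $D$. A \emph{twist region} is a maximal set of crossings linked by a chain of bigon faces, and a crossing on no bigon is a twist region by itself. The number of twist regions is $tw(D)$.

We call $D$ \emph{weakly prime} if a disk whose boundary meets $D$ in just two points, neither a crossing, never contains a crossing. We call $D$ \emph{twist-reduced} if two crossings lie in the same twist region whenever a contractible simple closed curve passes through both and otherwise misses $D$. The definition of twist-reduced in \cite{KP} implies this one.

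Now let $D$ be alternating with disk faces. It is checkerboard colorable \cite{BoK}. The loops of the all-$A$ state bound the faces of one color, which we call shaded, and the loops of the all-$B$ state bound the other faces. The state graph $\GA$ has a vertex in each shaded face and an edge through each crossing, and $\GB$ is defined likewise from the unshaded faces. These are dual cellularly embedded graphs, so their numbers of vertices satisfy
\begin{equation}\label{euler}
v_A+v_B-c=\chi(\Sigma).
\end{equation}
Conversely, every cellularly embedded graph is the graph $\GA$ of an alternating diagram. We identify each crossing with its edge in either graph. Following \cite{Will}, an edge is a \emph{self-edge} if its endpoints coincide and is \emph{simple} otherwise. A \emph{cut} is the set $\delta(Y)$ of edges joining a nonempty proper set $Y$ of vertices to its complement. Each statement below has a counterpart with $A$ and $B$ exchanged.

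\begin{lemma}\label{cuts}
Call a set of edges of $\GA$ dependent if it supports a nonzero $1$-chain that bounds in $\Sigma$. The minimal dependent sets are the minimal cuts of $\GB$. On such a set the bounding chain is unique up to scale and may be taken to have coefficients $\pm1$.
\end{lemma}

\begin{proof}
A $2$-chain is a function on the vertices of $\GB$, and its boundary assigns to each edge the difference of the values at its two ends. The boundary of the indicator function of $Y$ has support $\delta(Y)$ and coefficients $\pm1$. The support of any nonzero boundary contains $\delta(Y)$, where $Y$ is the set on which the function is maximal. Uniqueness follows from minimality.
\end{proof}

In particular, the following are equivalent: $D$ is reduced; neither state graph has a null-homologous self-edge; neither state graph has a bridge. From now on $D$ is reduced and alternating, except in Definition \ref{brackets} and Proposition \ref{invariance}.

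\begin{definition}\label{classes}
Write $e\sim_A f$ if the edges $e$ and $f$ have the same endpoints in $\GA$ and, suitably oriented, differ by a boundary. For $e\ne f$, the second condition says that $\{e,f\}$ is a cut of $\GB$. Let $e_A^*$ and $\tilde e_A$ be the numbers of $\sim_A$-classes of self-edges and of simple edges, and let $e_A=e_A^*+\tilde e_A$. These are the equivalence classes used in \cite{Will}.

A \emph{Hopf pair} is a pair of distinct crossings with $e\sim_Af$ and $e\sim_Bf$. The number of Hopf pairs is $h=h(D)$. A \emph{twist class} is a class of the equivalence relation generated by $\sim_A$ and $\sim_B$. The number of twist classes is $\tau=\tau(D)$.
\end{definition}

Parts (a) and (b) of the next lemma reconcile this with the description in the introduction.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Distinct crossings $e,f$ satisfy $e\sim_Af$ if and only if some separating simple closed curve passes through $e$ and $f$ and otherwise lies in shaded faces.
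\item[(b)] A twist class is either a Hopf pair, or a class of one of $\sim_A,\sim_B$ whose members are singletons for the other. Consequently
\begin{equation}\label{count}
e_A+e_B=c+\tau-h.
\end{equation}
\item[(c)] Every twist region lies in one twist class, and $2g\le\tau-h\le\tau\le tw(D)$.
\item[(d)] We have $h=0$ if $D$ is a knot diagram, or if every twist region has at least three crossings, or if $D$ is weakly prime and $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a curve is homotopic to a null-homologous closed walk along $e$ and $f$, so $e\sim_Af$. Conversely, if $e\sim_Af$ are simple edges, then $e\cup f$ is the required curve. If they are self-edges, their intersection number is zero, so their ends do not alternate around the common vertex. Then $e\cup f$ can be smoothed near that vertex to a simple closed curve. This curve is null-homologous mod $2$, so it separates.

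(b) Suppose $e\sim_Af$ and $e\sim_Bf'$ with $f,f'\ne e$. In $\GA$, the set $\{e,f\}$ is a mod $2$ cycle and $\{e,f'\}$ is a cut. They must share an even number of edges, so $f=f'$. This gives the first claim. A twist class with $m$ crossings thus contributes $m+1$ to $e_A+e_B$, unless it is a Hopf pair, which contributes $m=2$.

(c) The two corners of an unshaded bigon bound a face of $\GA$, so they are related by $\sim_A$. Shaded bigons are similar. Hence $\tau\le tw(D)$. Keeping one edge of each $\sim_A$-class leaves a connected spanning subgraph whose homology surjects onto $H_1(\Sigma)$. So $e_A-v_A+1\ge2g$, and similarly for $B$. Adding these and using \eqref{euler} and \eqref{count} gives $\tau-h\ge2g$.

(d) Let $\{e,f\}$ be a Hopf pair. By (b) and (c), the twist region of $e$ has at most two crossings. By (a), there are separating curves $\gamma_A$ and $\gamma_B$ through $e$ and $f$, lying in shaded and unshaded faces respectively, and they cross each other exactly at $e$ and $f$. Label the sides of each curve by $0$ and $1$. A strand through $e$ or $f$ crosses both curves, so the sum of the two labels mod $2$ is constant along each link component. It differs on the two strands at $e$, so $D$ is not a knot diagram. Finally, on a torus both curves bound disks. A small neighborhood of the union of these disks is a disk that contains $e$ and $f$ and whose boundary meets $D$ twice, so $D$ is not weakly prime.
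\end{proof}

We turn to the polynomials. For a state $S$, let $\alpha(S)$ and $\beta(S)$ count its $A$- and $B$-resolutions, and let $|S|$ be its number of loops. Let $r(S)$ be the dimension of the span of the loops in $H_1(\Sigma)$, and put $k(S)=|S|-r(S)$. If $r(S)=1$, let $\bar c(S)$ be half the number of loops that are not null-homologous. Otherwise put $\bar c(S)=0$.

A checkerboard shading of $D$ induces a shading of $\Sigma\setminus S$. Let $g_+(S)$ and $g_-(S)$ be the total genus of the shaded and of the unshaded components. If $\Sigma\setminus S$ has $j$ components, then $r(S)=|S|-j+1$, and an Euler characteristic count gives
\begin{equation}\label{genus}
g_+(S)+g_-(S)+r(S)=g.
\end{equation}

\begin{definition}\label{brackets}
The \emph{shaded bracket} of a checkerboard shaded diagram $D$ is
\[
\sbr{D}=\sum_S A^{\alpha(S)-\beta(S)}(-A^2-A^{-2})^{k(S)}Z^{r(S)}W^{\bar c(S)}U^{g_+(S)}V^{g_-(S)}.
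\]
Setting $U=V=1$ gives Will's polynomial $\br{D}$.
\end{definition}

The genus variables come from Krushkal's four-variable polynomial of surface graphs \cite{Kru}. Invariants attached to the two shadings have been used before, for instance in \cite{Bon}.

\begin{proposition}\label{invariance}
Up to multiplication by a power of $-A^3$ and the exchange of $U$ with $V$, the shaded bracket depends only on the link in $\Sigma\times[-1,1]$.
\end{proposition}

\begin{proof}
Reversing the shading exchanges $U$ and $V$. A Reidemeister move takes place in a disk, and we keep the shading fixed outside that disk. The quantities $k,r,\bar c,g_\pm$ are invariant under isotopy of a shaded state. Inserting a small trivial loop, with the shading reversed inside it, raises $k$ by one and leaves the other quantities unchanged. These are the only properties used in Kauffman's argument \cite{Kau}. It gives invariance under the second and third moves, and a factor $-A^{\pm3}$ under the first.
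\end{proof}

For reduced alternating $D$, we will see that $\sbr{D}$ has a single term of highest degree in $A$. Divide by that term and let $\bar\alpha$ be the coefficient of the monomial $A^{-4}$, with no other variable present. Define $\bar\beta$ in the same way from the term of lowest degree and the monomial $A^4$. By Proposition \ref{invariance}, both $\Psi$ and $\bar\Psi$ are link invariants.

\section{Computation of coefficients}\label{comp}

A \emph{direction} of $\GA$ is the homology class of a self-edge, taken up to sign. Let $n_A$ be the number of directions, and let $m_x$ be the number of vertices that carry a self-edge of direction $x$. Thus $e_A^*=\sum_xm_x$. Distinct directions are linearly independent, since they are primitive. A \emph{triangle} is a linearly dependent set of three directions, and $t_A$ denotes the number of triangles. Triangles include the self-triangles of \cite{Will}, but the three self-edges need not intersect, or even share a vertex.

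Let $\Pi\subset H_1(\Sigma)$ be a plane spanned by two directions $x,y$, and let $n(\Pi)$ be the number of directions in $\Pi$. By Lemma \ref{cuts}, any other direction in $\Pi$ is $x+y$ or $x-y$. These cannot both occur, since the relation $(x+y)+(x-y)-2x=0$ would violate the same lemma. So $n(\Pi)\in\{2,3\}$.

Let $p_A$ be the sum of $n(\Pi)-1$ over the planes on which the intersection form is nonzero, and let $q_A$ be the sum over the remaining planes. Every pair of directions lies in exactly one plane, and $n(\Pi)-1$ equals $\binom{n(\Pi)}{2}$ if $n(\Pi)=2$ and $\binom{n(\Pi)}{2}-1$ if $n(\Pi)=3$. Hence
\begin{equation}\label{pq}
p_A+q_A=\binom{n_A}{2}-t_A.
\end{equation}

\begin{proposition}\label{coefficients}
The shaded bracket $\sbr{D}$ equals $(-1)^{v_A}A^{c+2v_A}V^g$ times
\[
1+\sum_x\bigl(1-(1-W)^{m_x}\bigr)ZV^{-1}A^{-2}
+\bigl(v_A-\tilde e_A+p_AUV^{-1}+q_AZ^2V^{-2}\bigr)A^{-4}+\cdots,
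\]
where the omitted terms have lower degree in $A$. In particular,
\[
\alpha'_{(1)}=e_A^*,\quad \alpha'=n_A,\quad \bar\alpha=v_A-\tilde e_A,\quad
\alpha''_{(0)}=v_A-\tilde e_A+p_A,\quad \alpha''_{(2)}=q_A.
\]
The corresponding formulas hold for the coefficients $\beta$ and the graph $\GB$.
\end{proposition}

The values of $\alpha'_{(1)}$ and $\alpha''_{(0)}$ agree with \cite{Will}, and the value of $\bar\alpha$ is a form of \cite[Theorem 2.3]{CK}. The value of $\alpha''_{(2)}$ can differ from the one stated in \cite{Will}, for example when a direction occurs at several vertices. We therefore derive all of them together.

\begin{proof}
Index the states by the set $H$ of edges that receive the $B$-resolution. The shaded part of the state $S_H$ is a regular neighborhood $N_H$ of the spanning subgraph of $\GA$ with edge set $H$. Let $N_H$ have $v_A-\rho$ components and total genus $\gamma$, and write $r=r(S_H)$ and $k=k(S_H)$. Since $\chi(N_H)=v_A-|H|$, we have
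\[
k=v_A+|H|-2\rho-2\gamma-r.
\]
By \eqref{genus}, the contribution of $S_H$ is therefore $(-1)^{v_A}A^{c+2v_A}V^g$ times
\begin{equation}\label{weight}
(-1)^{|H|+r}A^{-4\rho-4\gamma-2r}(1+A^{-4})^{k}\,Z^rW^{\bar c(S_H)}U^\gamma V^{-\gamma-r}.
\end{equation}

Let $E_H$ be the image of $H_1(N_H)$ in $H_1(\Sigma)$. The intersection form on $H_1(N_H)$ has rank $2\gamma$, its radical is spanned by the boundary loops, and inclusion preserves the form. So the form on $E_H$ has rank $2\gamma$ and a radical of dimension $r$. In particular $\dim E_H=2\gamma+r$.

Only states with $2\rho+2\gamma+r\le2$ matter. Note that $\rho=0$ exactly when $H$ consists of self-edges. In each case below we use the fact that $(-1)^{|H|}$ sums to $-1$ over the nonempty subsets of a nonempty set.

\medskip\noindent\textbf{Case 1: $\rho=0$ and $E_H=0$.} No self-edge is null-homologous, so $H$ is empty. The contribution is $(1+A^{-4})^{v_A}=1+v_AA^{-4}+\cdots$.

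\medskip\noindent\textbf{Case 2: $\rho=0$ and $\dim E_H=1$.} Here $\gamma=0$, $r=1$, and $H$ is a nonempty set of self-edges of one direction $x$. Consider a component of $N_H$ that contains an edge. It is planar. Its oriented boundary loops have classes in $\{0,x,-x\}$, and these classes sum to zero and are not all zero. Two of the loops cannot have the same nonzero class, since their band sum would be a simple closed curve of class $\pm2x$. So exactly two of them are not null-homologous.

It follows that $\bar c(S_H)$ is the number of vertices met by $H$. Summing $(-1)^{|H|+1}W^{\bar c(S_H)}$ over all such $H$ gives $1-(1-W)^{m_x}$. These states contribute nothing in degree $-4$.

\medskip\noindent\textbf{Case 3: $\rho=1$ and $E_H=0$.} Now $H$ has no self-edges, all of its edges join the same two vertices, and any two of them form a null-homologous cycle. Equivalently, $H$ is a nonempty subset of one $\sim_A$-class of simple edges. The total contribution in degree $-4$ is $-\tilde e_A$.

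\medskip\noindent\textbf{Case 4: $\rho=0$ and $E_H$ is a plane $\Pi$.} We have $(\gamma,r)=(1,0)$ if the form is nonzero on $\Pi$, and $(\gamma,r)=(0,2)$ otherwise. The sum of $(-1)^{|H|}$ over all sets of self-edges with classes in $\Pi$ is zero. The empty set accounts for $1$, and the sets spanning a line account for $-n(\Pi)$. So the sets spanning $\Pi$ account for $n(\Pi)-1$. Summing over $\Pi$ gives the terms with $p_A$ and $q_A$.

\medskip
The lowest degrees are handled by exchanging $A$ with $A^{-1}$, $U$ with $V$, and $\GA$ with $\GB$.
\end{proof}

\begin{proposition}\label{identities}
For every reduced alternating diagram,
\[
\bar\Psi=\tau-h,\qquad \Psi=\tau-h+t_A+t_B,\qquad \star=\tau-h+2g-p_A-p_B.
\]
\end{proposition}

\begin{proof}
Proposition \ref{coefficients} and \eqref{pq} give
\begin{align*}
\alpha'_{(1)}-\bar\alpha&=e_A-v_A,\\
\alpha'_{(1)}+\tbinom{\alpha'}{2}-\alpha''&=e_A-v_A+t_A,\\
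\alpha'_{(1)}-\alpha''_{(0)}&=e_A-v_A-p_A.
\end{align*}
Add the corresponding formulas for $B$. By \eqref{euler} and \eqref{count}, we have $e_A+e_B-v_A-v_B=\tau-h-\chi(\Sigma)$, and the three identities follow.
\end{proof}

\begin{remark}\label{question}
The number $\tau_F$ of \cite{CK} is defined like $\tau$, except that homologous self-edges are identified even when they lie at different vertices. The proof of Lemma \ref{basic}(b) applies to this relation as well, with the same Hopf pairs, and gives $\tilde e_A+n_A+\tilde e_B+n_B=c+\tau_F-h$. Hence
\[
\tau_F-h=\alpha'+\beta'-\bar\alpha-\bar\beta+\chi(\Sigma)
\]
is a link invariant of all reduced alternating diagrams. In particular $\tau_F$ is an invariant of knots, as asked in \cite[Question 4.5]{CK}. For weakly prime diagrams, invariance can also be approached through Kindred's flyping theorem \cite{Kin}, though that gives no formula in terms of coefficients.
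\end{remark}

\section{Bounds on the twist number}\label{proofs}

By Proposition \ref{identities}, it remains to compare $\tau$ with $tw(D)$ and to bound $t_A+t_B$. For the first task we show that the twist classes separate one another as the vertices of a tree do. The following lemma supplies the count.

\begin{lemma}\label{tree}
Let $\mathcal C$ be a set with $N\ge1$ elements. For each $C\in\mathcal C$, let $\mathcal P_C$ be a partition of $\mathcal C\setminus\{C\}$ into nonempty blocks. Suppose that for all $C\ne C'$, each block of $\mathcal P_C$ not containing $C'$ lies in the block of $\mathcal P_{C'}$ containing $C$. Then $\sum_C|\mathcal P_C|\le2N-2$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Among all blocks of all the partitions, choose a smallest one, say $B\in\mathcal P_C$, and choose $C'\in B$. A block of $\mathcal P_{C'}$ not containing $C$ would lie in $B\setminus\{C'\}$, contrary to minimality. So $|\mathcal P_{C'}|=1$.

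The set $\{C'\}$ is a block of at most one partition. Indeed, if it were a block of both $\mathcal P_{C_1}$ and $\mathcal P_{C_2}$, the hypothesis would place $C'$ and $C_2$ in the same block of $\mathcal P_{C_1}$. Deleting $C'$ everywhere therefore lowers the sum by at most two, and it preserves the hypothesis.
\end{proof}

\begin{proposition}\label{factor2}
For every reduced alternating diagram, $tw(D)\le2\tau-2$.
\end{proposition}

\begin{proof}
For a twist class $C$, let $K_C=\GB$ if $C$ is a $\sim_A$-class, and let $K_C=\GA$ otherwise. By Lemma \ref{basic}(b), any two edges of $C$ form a cut of $K_C$, and all edges of $C$ have the same endpoints in the other state graph.

Deleting one edge of $C$ from the bridgeless graph $K_C$ turns all the other edges of $C$ into bridges. It follows that $K_C-C$ has $|C|$ components, which the edges of $C$ join in a cycle. Call the edge set of a component a \emph{branch} of $C$ if it is nonempty. There is at least one branch, since $\tau\ge2$ by Lemma \ref{basic}(c). A component with no edges is a vertex of degree two in $K_C$, that is, a bigon of $D$ between consecutive crossings of $C$. Hence the number of twist regions in $C$ is at most the number of branches of $C$.

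Let $C'\ne C$ be another twist class. By symmetry, assume $K_C=\GB$.

\medskip\noindent\textbf{Claim 1.} \emph{$C'$ lies in a single branch of $C$.}

If $K_{C'}=\GA$, then the edges of $C'$ have common endpoints in $\GB$, and the claim is clear. So let $K_{C'}=\GB$, and suppose that $e',f'\in C'$ lie in different branches of $C$. A cycle of $\GB$ through $e'$ contains $f'$, and therefore contains all of $C$. Thus $\{e,e'\}$ is a cut of $\GB$ for each $e\in C$, and $e\pm e'$ is a boundary in $\GA$.

Since $e\not\sim_Ae'$, the edges $e$ and $e'$ must be self-edges at different vertices of $\GA$. Let $w$ be the vertex of $e'$. The edges of $\GA$ at $w$ include all of $C'$ and none of $C$. They form the boundary of a face of $\GB$, which is connected. So $e'$ and $f'$ lie in the same branch, a contradiction.

\medskip\noindent\textbf{Claim 2.} \emph{A branch $B$ of $C$ not containing $C'$ lies in the branch of $C'$ containing $C$.}

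Let $B^+$ consist of $B$ and the edges of $C$ incident to its component of $\GB-C$. This set is connected in $\GB$. It is also connected in $\GA$. Indeed, the vertices of the component are faces of $\GA$, these faces are linked to one another across edges of $B$, and $B^+$ is the union of their boundaries. So $B^+$ is connected in $K_{C'}$, avoids $C'$, and contains an edge of $C$. The claim follows.

\medskip
By Claim 1, the branches of $C$ partition the other twist classes. By Claim 2, these partitions satisfy the hypothesis of Lemma \ref{tree}. So there are at most $2\tau-2$ branches in all.
\end{proof}

We next count triangles by viewing them as cuts. The fact that minimum cuts of odd size do not cross is classical \cite{DKL}, and we include its short proof.

\begin{lemma}\label{threecuts}
Let $K$ be a connected graph with at least two vertices, with $m$ edges, and with no cut of size less than three. Put $d=m-|V(K)|+1$. Then $m\le3d-3$, and $K$ has at most $m-2$ cuts of size three.
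\end{lemma}

\begin{proof}
All degrees are at least three, so $|V(K)|\le2m/3$. This gives $m\le3d-3$.

Suppose $|\delta(Y)|=|\delta(Y')|=3$ and that $Y$ and $Y'$ cross, meaning that they divide the vertices into four nonempty sets. By submodularity,
\[
|\delta(Y\cap Y')|+|\delta(Y\cup Y')|\le6,\qquad |\delta(Y\setminus Y')|+|\delta(Y'\setminus Y)|\le6,
\]
so all four of these cuts have size three. But $|\delta(Y)|\equiv|\delta(Y\cap Y')|+|\delta(Y\setminus Y')|$ mod $2$, a contradiction. So cuts of size three do not cross.

We now induct on $|V(K)|$. If $|V(K)|=2$, there is only one cut, and $m\ge3$. Otherwise $m\ge5$. If every cut of size three has a single vertex on one side, there are at most $\lfloor2m/3\rfloor\le m-2$ of them.

In the remaining case, take a cut $\delta(Y)$ of size three with at least two vertices on each side. Collapse one side or the other to a vertex, discarding the edges within that side. This gives two smaller graphs satisfying the hypothesis, with $m_1+m_2=m+3$ edges in total. Every cut of size three in $K$ survives in one of them, and $\delta(Y)$ survives in both. So there are at most $(m_1-2)+(m_2-2)-1=m-2$ such cuts.
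\end{proof}

\begin{proposition}\label{triangles}
We have $t_A+t_B\le\min\{6g-5,\ \tau-2\}$.
\end{proposition}

\begin{proof}
Choose one self-edge of $\GA$ for each direction that belongs to a triangle. Let $X_A$ be the set of chosen edges, and let $d_A$ be the dimension of their span in $H_1(\Sigma)$. Define $X_B$ and $d_B$ similarly.

Contract all edges of $\GB$ outside $X_A$ to obtain a graph $K$. The cuts of $K$ are the cuts of $\GB$ contained in $X_A$. By Lemma \ref{cuts}, $K$ has no cut of size less than three, and its cuts of size three correspond to the triangles. The linear relations among the classes of $X_A$ are the boundaries of functions on $V(K)$, so $d_A=|X_A|-|V(K)|+1$. Lemma \ref{threecuts} now gives
\begin{equation}\label{tbound}
t_A\le|X_A|-2\le3d_A-5\qquad\text{whenever }t_A>0.
\end{equation}

An edge of $X_A$ lies in a cut of $\GB$, so it is not a self-edge of $\GB$. Similarly, no edge of $X_B$ is a self-edge of $\GA$. Thus $X_A$ and $X_B$ use different crossings, and the curves of $X_A$ are disjoint from those of $X_B$. Their spans are orthogonal under the intersection form, so $d_A+d_B\le2g$. With \eqref{tbound}, this proves $t_A+t_B\le6g-5$.

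A self-edge of $\GA$ lies in no cut of $\GA$, so its twist class consists of self-edges of $\GA$ of a single direction. The same holds for $\GB$. The members of $X_A\cup X_B$ therefore lie in distinct twist classes, and $|X_A|+|X_B|\le\tau$. Since $\tau\ge2$, the bound $t_A+t_B\le\tau-2$ also follows from \eqref{tbound}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}]
By Proposition \ref{identities}, $\Psi+h=\tau+t_A+t_B$. This is at least $\tau$, and $\tau\ge\frac12tw(D)+1$ by Proposition \ref{factor2}. Both upper bounds follow from Proposition \ref{triangles} and $\tau\le tw(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Part (a) combines Proposition \ref{identities}, Lemma \ref{basic}(c) and Proposition \ref{factor2}.

For (b), every separating simple closed curve on a torus is contractible. By Lemma \ref{basic}(a), each twist class of a twist-reduced diagram is then a single twist region, so $tw(D)=\tau$. Any three directions in the plane $H_1(\Sigma)$ form a triangle, so $t_A=\binom{\alpha'}{3}$ and $t_B=\binom{\beta'}{3}$. Now apply Proposition \ref{identities} and Lemma \ref{basic}(d).
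\end{proof}

\begin{remark}
We can also say what remains true of $\star$ itself. Repeat the construction of $K$ above with one self-edge for every direction. Either $K$ has one vertex and $n_A\le2g$, or Lemma \ref{threecuts} gives $n_A\le6g-3$. In both cases $0\le p_A\le\binom{6g-3}{2}$ by \eqref{pq}. So every reduced alternating diagram satisfies
\[
\tfrac12tw(D)+1+2g-(6g-3)(6g-4)\ \le\ \star+h(D)\ \le\ tw(D)+2g.
\]
Since $2g\le tw(D)$, the upper bound strengthens the one in \eqref{will}. Example \ref{counter} shows that the lower bound must contain a term quadratic in $g$.
\end{remark}

The geometric input for Corollary \ref{volume} is the following theorem, whose lower bounds are due to Howie and Purcell \cite{HP}. For $g\ge2$, volume refers to the structure in which $\Sigma\times\{\pm1\}$ is totally geodesic.

\begin{theorem}[{\cite[Theorem 1.4]{KP}}]\label{kp}
Suppose $L\subset Y=\Sigma\times[-1,1]$ has a twist-reduced, weakly generalized alternating diagram $D$ on $\Sigma$ with disk faces. Then $Y\setminus L$ is hyperbolic, and
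\begin{align*}
\tfrac12\voct\,tw(D)&\le vol(Y\setminus L)<10\,\vtet\,tw(D)&&\text{if }g=1,\\
\tfrac12\voct\,(tw(D)-3\chi(\Sigma))&\le vol(Y\setminus L)<6\,\voct\,tw(D)&&\text{if }g\ge2.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Corollary \ref{volume}]
Weakly generalized alternating diagrams are weakly prime by definition, so for $g=1$ Theorem \ref{exact}(b) gives $tw(D)=T$. For $g\ge2$, the bounds \eqref{bounds} give
\[
tw(D)-3\chi(\Sigma)=tw(D)+6g-6\ge\Psi+h-1,\qquad tw(D)\le2(\Psi+h-1).
\]
Substitute these into Theorem \ref{kp}.
\end{proof}

\section{Examples and sharpness}\label{examples}

We specify each diagram by its graph $\GA$. To \emph{triple} an edge is to replace it by three parallel edges bounding two bigons. Suppose all edges of a graph with no separating self-edge are tripled. Then $\GB$ has no self-edges and no multiple edges. The diagram is reduced, each twist region has at least three crossings, $h=p_B=t_B=0$, and the twist classes are the $\sim_A$-classes.

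\begin{example}[The lower bound in \eqref{will} fails]\label{counter}
Let $g\ge2$ and $n=2g+1$. Take the ribbon graph with one vertex and $n$ self-edges whose ends occur in the cyclic order $1,\dots,n,1,\dots,n$. Since $n$ is odd, there are two faces, and each edge borders both. So the genus is $g$, and the only cut of the dual graph consists of all $n\ge5$ edges. By Lemma \ref{cuts}, the edges have distinct directions and there are no triangles. Any two edges have intersection number $\pm1$.

After tripling, $tw(D)=\tau=2g+1$ and $p_A=\binom{2g+1}{2}$. Proposition \ref{identities} gives
\[
\star=1+3g-2g^2<\frac{4-g}{3}=\frac13tw(D)+1-g.
\]
For $g=2$, this reads $-1<\frac23$. The step of \cite{Will} that fails is Proposition 13 there, which in our notation asserts that $p_A+p_B\le2g$. By contrast, $\Psi=2g+1=tw(D)$.
\end{example}

The remaining examples use connected sums. Choose a corner, called a \emph{site}, in each of two cellularly embedded graphs, and join the graphs at these corners. This merges two vertices and two faces. It produces a cellular graph on the connected sum of the surfaces, whose dual is a join of the two duals. A join of bridgeless graphs is bridgeless, and each of its cuts of size two lies in one summand. So the sum of reduced diagrams is reduced, and its twist classes are those of the summands. Its bigons are those of the summands, except for the faces that have been merged.

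For a fixed list of summands, the shaded bracket does not depend on the sites. To see this, consider \eqref{weight}. The numbers $|H|$ and $\rho$ are additive over the summands. So are $\gamma$ and $r$, because $E_H$ is an orthogonal direct sum. If $r=1$, then only one summand has state loops that are not null-homologous, and that summand determines $\bar c$.

We use two kinds of pieces.
\begin{itemize}
\item A \emph{torus piece} is obtained from the one-vertex graph on the torus with two edges by replacing each edge with six parallel edges. It has two twist classes. A site in its quadrilateral face leaves both twist regions intact. A site in the middle bigon of a class splits that class into two twist regions of three crossings each.
\item A \emph{planar piece} consists of two vertices on the sphere joined by six edges. It has one twist class. This remains one twist region if there is one site, or if there are sites at both corners of one bigon. It becomes two twist regions of three crossings each if there are sites in two opposite bigons.
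\end{itemize}

\begin{proof}[Proof of Theorem \ref{optimal}]
Join $g$ torus pieces and $N-2g$ planar pieces in a chain, with a torus piece at each end. Then $\tau=N$. The $2g$ directions of $\GA$ are independent and $\GB$ has no self-edges, so $t_A=t_B=0$.

We may choose independently whether each end piece has two or three twist regions, whether each other torus piece has two, three or four, and whether each planar piece has one or two. The twist number therefore takes every value from $N$ to
\[
N+2+2(g-2)+(N-2g)=2N-2.
\]
Each twist region has at least three crossings, so $h=0$ and $\Psi=\bar\Psi=N$. All of these diagrams have the same shaded bracket.

To prove weak primeness, we first note that every crossing lies on a noncontractible simple cycle of $\GA$ or $\GB$. In a torus piece, the crossing is an essential self-edge. In a planar piece with sites in opposite bigons, it lies on a cycle of length two in $\GA$ that separates the sites. In a planar piece with both sites in one bigon, it lies on the cycle of length six in $\GB$, which again separates the sites. A cycle separating the sites has a torus piece on each side, so it is noncontractible.

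Now let $\Delta$ be a disk whose boundary meets $D$ in two points. We may arrange that $\partial\Delta$ meets each state graph in just one vertex. A simple cycle through a crossing in $\Delta$ must then stay in $\Delta$. So $\Delta$ contains no crossing.

Finally, suppose a contractible simple closed curve passes through crossings $e$ and $f$ and otherwise misses $D$. By Lemma \ref{basic}, $e\sim_Af$, and the curve separates the two components of $\GB-\{e,f\}$. If $e$ and $f$ were in different twist regions, each component would contain a nonseparating cycle from a torus piece. Neither side of the curve could then be a disk. So $D$ is twist-reduced.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{main}]
For $g\ge2$, the diagrams $D_{2N-2}$ attain the lower bound. For $g=1$, take the one-vertex graph on the torus with two edges, and replace these by $3(N-1)$ and by $3$ parallel edges. Attach $N-2$ planar pieces in bigons so as to split the first class into $N-1$ twist regions of three crossings each. Then $\Psi=\tau=N$ and $tw(D)=2N-2$.

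For the upper bound, we construct a $3$-edge-connected cubic graph $K_g$ with $6g-3$ edges and at least $6g-5$ cuts of size three, embedded with one face in the surface of genus $g$. Let $K_1$ be the theta graph on the torus. Replacing a vertex by a small triangular face preserves $3$-edge-connectivity, adds three edges, and adds three cuts of size three.

Given $K_g$, perform this replacement at any vertex, and then again at a vertex of the new triangular face. There are now three faces, and some vertex is incident to all three. Reverse the cyclic order at that vertex. This multiplies the permutation describing the faces by a $3$-cycle that meets three different orbits, so the three faces merge into one. The genus increases by one, and the result is $K_{g+1}$.

The dual of $K_g$ has one vertex. By Lemma \ref{cuts}, its $6g-3$ self-edges have distinct directions and form at least $6g-5$ triangles. After tripling, $tw(D)=\tau=6g-3$, and $t_A=6g-5$ by Proposition \ref{triangles}. Thus $\Psi=tw(D)+6g-5=2\,tw(D)-2$. Attaching a planar piece in a face that is not a bigon raises both $\Psi$ and $tw(D)$ by one. So the upper bound in \eqref{bounds} is attained for every twist number at least $6g-3$.
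\end{proof}

\begin{example}[The term $h$ is needed]\label{hopf}
Form a chain with a torus piece at each end, using sites in their quadrilateral faces. Between them place $j$ copies of the Hopf diagram, whose graph has two vertices joined by two edges. In each copy, put the sites at the two corners of one bigon. Then $tw(D)=\tau=4+j$ and $h=j$, while $\Psi=4$ and $\star=6$ for every $j$. The arguments in the proof of Theorem \ref{optimal} show that these diagrams are weakly prime and twist-reduced. The same correction by $h$ is needed in the formula for $\tau_F$ in \cite[Theorem 4.3]{CK}.
\end{example}

\begin{example}[The unshaded extreme coefficients do not determine $\tau$]\label{needshading}
Start with the one-vertex triangulation of the torus. Let $G$ be its join with the theta graph on a second torus. To form $G'$, instead connect the two triangular faces by a tube, place a new vertex on the tube, and join it to two different corners of each face.

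Both graphs are cellular in genus two. Each has two vertices and three pairwise intersecting self-edges. In $G$, the self-edges form a triangle and there are three simple edges, no two equivalent. So $p_A=2$ and $\tilde e_A=3$. In $G'$, the self-edges are independent and there are four simple edges, no two equivalent. So $p_A=3$ and $\tilde e_A=4$.

After tripling, both diagrams have $\alpha'_{(1)}=3$, $\alpha''_{(0)}=1$ and $\beta''_{(0)}=-4$, and all the other coefficients $\alpha'_{(j)},\beta'_{(j)},\alpha''_{(2)},\beta''_{(2)}$ vanish. Yet $\tau=6$ for the first diagram and $\tau=7$ for the second, with $h=0$ in both cases. The shaded bracket tells them apart, since $\bar\alpha=-1$ and $\bar\alpha=-2$ respectively.
\end{example}

\end{document}
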